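\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\DD}{\mathcal D}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\arcosh}{arcosh}

\begin{document}

\begin{center}
{\Large Integrable potentials with constant Laplacian and integrals of motion of arbitrary order}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We find all classical Hamiltonians in $E_2$ whose potential is a harmonic function plus an isotropic oscillator and which have a second integral of motion polynomial in the momenta. No bound is placed on the order of the integral. If the oscillator is present, the only nonlinear systems are the three separable families of Danilov and Nagaitsev, on which nonlinear integrable accelerator optics is based. If it is absent, there is exactly one more family. Its integral has order four and cannot be replaced by one of lower order.
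\end{abstract}

\section{Introduction}
In this article we determine every real potential with constant Laplacian for which the Hamiltonian $H$ has a second integral of motion $Y$ polynomial in the momenta:
\begin{align}
\label{H} H&=\tfrac12(p_1^2+p_2^2)+V(x,y),\qquad \Delta V=4\kappa,\\
\label{Y} Y&=\sum_{j+k\le N}Y_{jk}(x,y)\,p_1^jp_2^k .
\end{align}
The order $N$ and the real constant $\kappa$ are arbitrary. The potential and the $C^1$ functions $Y_{jk}$ need only be defined on some connected open set. Nothing is assumed about singularities, branching or growth. We call $Y$ \emph{nontrivial} if it is not a polynomial in $H$.

The problem comes from accelerator physics. Danilov and Nagaitsev \cite{DN} showed that the transverse motion in a suitably designed storage ring reduces to (\ref{H}). The oscillator term describes the linear focusing. The rest of $V$ is produced by magnets in vacuum and must be harmonic. Restricting themselves to $N=2$, they found three nonlinear integrable families. With $z=x+iy=re^{i\theta}$ these are
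\begin{align}
\label{pol} V&=\kappa r^2+\alpha\log r+\re\,(bz^{-2}),\\
\label{ell} V&=\kappa r^2+\re\frac{z\,\big(b+\alpha\arcosh(z/c)\big)}{\sqrt{z^2-c^2}},\\
\label{par} V&=\tfrac25\kappa\,(4x^2+y^2)+\alpha x+\re\,(bz^{-1/2}),
\end{align}
where $\alpha\in\mathbb R$, $b\in\mathbb C$ and $c>0$. They separate in polar, elliptic and parabolic coordinates, respectively. The complex form of (\ref{ell}) is due to Mitchell \cite{Mit}, and this system has been realized experimentally at Fermilab \cite{IOTA}. Whether integrals of higher order give further lattices of this kind has, to our knowledge, remained open even for $N=3$.

For general potentials the case $N=2$ goes back to Darboux \cite{Dar}. Cubic integrals were studied by Drach \cite{Dra}, and the direct method is reviewed in \cite{Hie}. The determining equations are known for every $N$ \cite{PW}, but they are nonlinear for $N\ge3$. They are usually solved at a fixed low order and under further assumptions \cite{TW,KPRS,Yeh}. Obstructions valid at all orders, such as Yoshida's theorem \cite{Yos}, test a potential that is already given. Here $V$ contains an unknown holomorphic function.

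We prove that the list of Danilov and Nagaitsev is complete at all orders if $\kappa\neq0$. For $\kappa=0$ one must add the harmonic potentials
\begin{equation}
\label{exc} V=\re\frac{b}{u^2-c^2},\qquad z=\tfrac13u^3-c^2u,\qquad b\ne0,\quad c\ge0 .
\end{equation}
For $c=0$ this is $r^{-2/3}\cos(2\theta/3)$, up to a rotation and a factor. The integrability of (\ref{exc}) follows from that of the Garnier system \cite{Gar} by coupling constant metamorphosis \cite{HGDR}, a known source of quartic integrals (see also \cite{PR}). We claim no priority for this construction. What we prove is that there is no other exception.

Section 2 contains the determining equations and a compatibility condition that controls the singularities of $V$. In Section 3 we find the possible types of behaviour at infinity, which are listed in Theorem 1. Each type is solved in Section 4. The classification is stated as Theorems 2 and 3 in Section 5.

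\section{Determining equations in complex coordinates}
Put $w=x-iy$, $p=(p_1-ip_2)/\sqrt2$ and $q=(p_1+ip_2)/\sqrt2$. After a constant rescaling of time, $(z,p)$ and $(w,q)$ are canonical pairs and
\[
H=T+V,\qquad T=pq,\qquad V=f(z)+g(w)+\kappa zw,\qquad g=\bar f .
\]
Here $f$ is holomorphic in a disc and $\bar f(w)=\overline{f(\bar w)}$. We treat $z$ and $w$ as independent complex variables. We write $F,G$ for primitives of $f,g$ and put
\[
L=zp-wq,\qquad D=\{\cdot,T\}=q\pa_z+p\pa_w,\qquad (s)_j=s(s+1)\cdots(s+j-1).
\]

We may take $Y$ real and of one parity, $Y=Y_N+Y_{N-2}+\cdots$, with $Y_j$ homogeneous of degree $j$ in the momenta. The determining equations are
\begin{equation}
\label{det} DY_N=0,\qquad DY_{j-2}=-\{Y_j,V\}=V_z\,\pa_pY_j+V_w\,\pa_qY_j .
\end{equation}
The leading part $K=Y_N$ is a polynomial in $p,q,L$. After subtracting a polynomial in $H$ from a nontrivial $Y$, we can assume that $K$ is not a multiple of a power of $T$. In particular $Y$ and $H$ are functionally independent.

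If $X=\sum X_jp^jq^{m-j}$, the coefficients of $DX$ are $\pa_zX_j+\pa_wX_{j-1}$. Using them to move $j$ to either end of its range, we can express each derivative of order $m+1$ of $X_j$ through derivatives of order $m$ of the coefficients of $DX$. Thus $X$ is analytic if $DX$ is, it can be continued wherever $DX$ can, and it is polynomial in $z,w$ if $DX$ is. So $Y$ continues analytically with $V$.

\begin{lemma}\label{lim}
Let $V_\nu\to V_0$ locally uniformly on a simply connected complex domain, and let each $H_\nu=T+V_\nu$ have a nontrivial integral of order at most $N$. Along a subsequence, suitable integrals of $H_\nu$ then converge locally uniformly to a nontrivial integral of $H_0$.
\end{lemma}
\begin{proof}
The derivatives of order at most $j$ of the coefficients of $Y_j$, $0\le j\le N$, satisfy a closed linear first order system that depends continuously on $V$. Choose an integral of $H_\nu$ whose initial vector at a fixed point has length one and is orthogonal to those of $1,H_\nu,\dots,H_\nu^{[N/2]}$. Then pass to a subsequence along which these vectors converge.
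\end{proof}
As in \cite{Hie}, we apply this to the dilations $V(\lambda z,\lambda w)/M$ with $\lambda,M>0$. They are integrable together with $V$.

\subsection{A compatibility condition for the product $fg$}
\begin{lemma}\label{prod}
There is a Laurent polynomial $X$ in $p,q$, with holomorphic coefficients, such that
\begin{equation}
\label{fg} \{K,fg\}=DX .
\end{equation}
Moreover, $f$ satisfies a linear differential equation with polynomial coefficients.
\end{lemma}
\begin{proof}
Write $\equiv$ for equality modulo the image of $D$ on such Laurent polynomials. We have
\[
D(\varphi(z)w^j/q)=\varphi'w^j+j\varphi w^{j-1}p/q .
\]
By induction, every expression polynomial in $w$ is $\equiv0$. The same holds with $z$ in place of $w$.

Let $S=F/q$ and $\tilde S=G/p$, so that $DS=f$ and $D\tilde S=g$. By (\ref{det}), $Y_{N-2}+\{K,S+\tilde S\}$ is polynomial in $z,w$. The next equation, $\{Y_{N-2},V\}\equiv0$, therefore reads
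\[
\{\{K,S\},g\}+\{\{K,\tilde S\},f\}\equiv0 .
\]
Subtracting $D\{\{K,S\},\tilde S\}$ and using the Jacobi identity gives $\{K,\{\tilde S,f\}\}\equiv0$. Since $\{\tilde S,f\}=Gf'/p^2\equiv-fg/T$, we obtain (\ref{fg}).

For polynomials in the momenta put
\[
\sigma\Big(\sum B_{ij}p^iq^j\Big)=\sum(-\pa_z)^i\pa_w^jB_{ij}.
\]
Then $\sigma D=0$. This is the operator behind the usual linear compatibility condition \cite{Hie,PW}. For $\hat K=T^eK$ with $e$ large, (\ref{fg}) gives
\begin{equation}
\label{sig} \sigma\big(\hat K_p\,\pa_z(fg)+\hat K_q\,\pa_w(fg)\big)=0 .
\end{equation}
The operator acting on $fg$ has polynomial coefficients. Its principal symbol is $T^e(qK_q-pK_p)$ at $(p,q)=(-\pa_z,\pa_w)$, which is not zero.

We now separate the variables, as is done for the radial part of a potential in \cite{TW}. Write (\ref{sig}) as $\sum(P_if)(Q_ig)=0$, where the ordinary differential operators $P_i$ are linearly independent and the $Q_i$ are nonzero. If some $Q_ig\neq0$, fixing $w$ gives an equation for $f$. Otherwise $g$ satisfies an equation, and hence so does $f=\bar g$.
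\end{proof}

Thus $f$ continues along all paths avoiding a finite set. A \emph{singular point} will mean a finite point at which some branch is not holomorphic. Equations (\ref{fg}) and (\ref{sig}) remain valid, with the same $K$, when $f$ and $g$ are independently replaced by linear combinations of their branches.

Near a regular singularity, placed at $0$ or $\infty$, a function is a series in terms $z^a\log^kz$. We discard the terms $1,z,z^2,\dots$. Modulo these, $e_a=\Gamma(-a)(-z)^a$ is entire in $a$, the $\pa_a^ke_a$ form a basis of the remaining terms, and
\begin{equation}
\label{ea} \pa_ze_a=e_{a-1},\qquad ze_a=(a+1)e_{a+1}.
\end{equation}
For example, $e_0$ is a multiple of $\log z$. In each class modulo $\mathbb Z$ that occurs, the lowest $a$ is called an \emph{exponent}. At infinity we take the highest $a$. The exponent is \emph{logarithmic} if $\pa_a^ke_a$ occurs with some $k\ge1$.

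On $T=1$ the function $K$ depends only on the oriented line $(p,L)$. The lines through a point form a \emph{pencil}.

\begin{lemma}\label{pen}
Assume that all singular points of $f$ are regular.
\begin{enumerate}
\item[(a)] $K$ is constant on the pencil through each singular point.
\item[(b)] Let $0$ be a singular point, and write
\[
K=\mathrm{const}\cdot T^{N/2}+L^mK_m(p,q)+O(L^{m+1}),\qquad m\ge1,\quad K_m\ne0 .
\]
Let $a$ and $a'$ be exponents at $0$ of combinations of branches of $f$ and of $g$, respectively. If $a+a'+1$ is not a negative integer, every monomial $p^iq^j$ of $K_m$ satisfies
\begin{equation}
\label{ind} m(a-a')+(i-j)(a+a'+1)=0 .
\end{equation}
\item[(c)] If, in the situation of (b), there is a second singular point, then $a=a'=-\frac12$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $B$ homogeneous in the momenta,
\[
\sigma(LB)=-(z\pa_z+w\pa_w+\deg B+2)\,\sigma B .
\]
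Hence the part of (\ref{sig}) coming from a monomial $L^lp^iq^j$ of $\hat K$ sends $e_a(z)e_{a'}(w)$ to $\pm e_{a-i}(z)e_{a'-j}(w)$ times
\[
i-j\quad(l=0),\qquad (a+a'+2)_{l-1}\big[l(a-a')+(i-j)(a+a'+1)\big]\quad(l\ge1).
\]
In the class of $(a,a')$, take the terms of lowest total degree, and among them those with the highest derivatives in $a$ and $a'$. They come from the lowest $l$, and different monomials cannot cancel.

For $l=0$ we get $i=j$. This proves (a) and shows that the part with $l=0$ contributes nothing. The next value $l=m$ gives (b), since the factor $T^e$ does not change $i-j$.

The pencil through a second singular point $z_1$ is $L=z_1p-\bar z_1/p$. It meets $L=0$ at $p^2=\bar z_1/z_1$, so $K$ has the same constant value on both pencils. Subtract this value, divide by $L^m$ and approach the intersection along the second pencil. We find that $K_m$ vanishes there. So $K_m$ has at least two monomials, and (\ref{ind}) gives (c).
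\end{proof}

\subsection{The equations at fixed energy}
On $H=E$ we put $\Lambda=E-V$ and eliminate $q=\Lambda/p$. Since $Y$ is real and nontrivial,
\begin{equation}
\label{ends} Y=\sum_{j=0}^ny_j\,p^{n-2j},\qquad y_0=A\neq0,\qquad y_n=\Lambda^n\bar A,\qquad n\ge1 .
\end{equation}
The $y_j$ are polynomials in $E$. Unless stated otherwise, $E$ is fixed, real and generic. With $y_j=0$ for $j<0$ and $j>n$, the determining equations become
\begin{equation}
\label{rec} \pa_wy_{j+1}+\Lambda\,\pa_zy_j+(n-2j)\Lambda_z\,y_j=0 .
\end{equation}
In particular $A$ does not depend on $w$. It is the holomorphic coefficient used by Kolokoltsov \cite{Kol}.

Equations (\ref{rec}) keep their form in coordinates $Z(z)$, $W(w)$. The new $\Lambda$ is defined by the invariance of $\Lambda\,dz\,dw$, and $y_j$ is multiplied by $(dZ/dz)^{n-2j}$.

\section{Behaviour of the potential at infinity}
By (\ref{rec}), each $y_j$ is a finite sum of functions of $z$ multiplied by iterated integrals of $dw$, $w\,dw$ and $g\,dw$. Like $g$, these integrals satisfy linear differential equations over $\mathbb C(w)$. The differential field they generate with $g$ therefore embeds in the field of fractions of formal solutions at $w=\infty$ \cite[Chapters 1 and 3]{PS}. A formal solution is a finite sum of power series in $1/w$ multiplied by monomials
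\[
e^{Q(w)}w^\rho\log^kw,
\]
where $Q$ is a polynomial without constant term in a root of $w$.

If the minimal equation of $g$ has at most a regular singularity at infinity, we use the convergent expansion of any chosen branch. Otherwise we choose the embedding so that $g$ contains an exponential. This is possible because the differential Galois conjugates of $g$ span the solutions of its minimal equation.

We order the monomials lexicographically by $Q$, $\re\rho$, $\im\rho$, $k$. The polynomials $Q$ are compared by the real and imaginary parts of their coefficients, starting from the highest power. The overall sign is chosen so that the largest $Q$ in $g$ is positive and has maximal degree. In expansions in $w$, the symbols $\prec$, $\sim$, $o$, $O$ refer to this order. They apply coefficientwise to finite sums $\sum\psi_i(z)\chi_i(w)$.

Differentiation of the monomials shows that l'H\^opital's rule holds: if $v\succ1$ and $y'$ is $o(v')$ or $O(v')$, then $y$ is $o(v)$ or $O(v)$, respectively. Below, $W$ is a multiple of $G$ (when $g\succ1$), or of $w$ or $w^2$ (when no exponentials occur). In each case $W\pa_W$ does not raise the order of any element that occurs. This is where the maximal degree of $Q$ is used.

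We work in coordinates $Z,W$ in which $\Lambda=1+h$ with $h\prec1$, and define
\begin{equation}
\label{Dmu} \DD_\mu\psi=\sum_{j=0}^n\frac{(\mu)_j}{j!}\,\pa_Z^{\,n-j}\big[\psi A^{(j+1)}+(n-2j)\psi'A^{(j)}\big].
\end{equation}

\begin{lemma}\label{asy}
\begin{enumerate}
\item[(a)] $A$ is a polynomial in $Z$ of degree $d\le n$.
\item[(b)] If $h=\psi(Z)\chi(w)$ and $W\pa_W\chi=(\mu-1+o(1))\chi$, then $\DD_\mu\psi=0$.
\item[(c)] Let $h=h_0+\psi\chi$, where $\chi=dw/dW$ is as in (b) and $W\chi=O(w)$. Let $wh_0\prec W\chi$, and let the coefficients of $h_0$ lie in a ring $\mathcal P\supset\mathbb C[Z]$ closed under $\pa_Z$. Then $\DD_\mu\psi\in\mathcal P$.
\end{enumerate}
\end{lemma}
\begin{proof}
The recursion is
\[
-\pa_Wy_{j+1}=\pa_Zy_j+R_j,\qquad R_j=h\,\pa_Zy_j+(n-2j)h_Z\,y_j .
\]
By induction,
\begin{gather}
\label{lead} y_j=\frac{(-W)^j}{j!}A^{(j)}+o(W^j),\\
\label{id} (-\pa_W)^ky_k=A^{(k)}+\sum_{j<k}\pa_Z^{\,k-1-j}(-\pa_W)^jR_j .
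\end{gather}
Since $y_{n+1}=0$, (\ref{lead}) gives (a). For (b), insert (\ref{lead}) in (\ref{id}) with $k=n+1$ and use $\pa_W^j(W^j\chi)=((\mu)_j+o(1))\chi$. The result is $\chi\DD_\mu\psi=o(\chi)$.

For (c), compute modulo expressions with coefficients in $\mathcal P$. Then $y_0=0$, $y_1=O(w)$, and inductively $y_j=O(W^{j-1}w)$. Hence $h_0$ contributes $o(W^j\chi)$ to $R_j$, and the computation in (b) applies.
\end{proof}

The operator $\DD_\mu$ is linear in $A$. For $A=Z^i$, formula (\ref{ea}) and the Vandermonde sum $\sum_j\binom ij(\mu)_j(s)_{i-j}=(s+\mu)_i$ give
\begin{gather}
\label{mono} \DD_\mu e_s=c_i(s)\,e_{s+i-n-1},\qquad \DD_\mu Z^s=c_i(s)\,(s+i-n)_{n+1-i}\,Z^{s+i-n-1},\\
\label{ci} c_0=n,\qquad c_i(s)=\big[n(s+\mu)-(2\mu-1)i\big](s+\mu+1)_{i-1}\quad(i\ge1).
\end{gather}
Equivalently, with $\pa^{-\mu}e_s=e_{s+\mu}$,
\begin{equation}
\label{frac} \DD_\mu=\pa^{\,n+\mu}\big(nA\pa-(2\mu-1)A'\big)\pa^{-\mu}.
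\end{equation}

The coefficient of $\pa^{n+1-j}$ in $\DD_\mu$ is a multiple of $A^{(j)}$, and the leading one is $nA$. So $\DD_\mu$ is Fuchsian, also at infinity. If $\DD_\mu\psi$ is a polynomial, the exponents of $\psi$ at a zero of $A$ of order $m$ are roots of $c_m$, and those at infinity are roots of $c_d$. A simple root gives an exponent that is not logarithmic.

\begin{theorem}\label{T1}
Let $H$ have a nontrivial integral. Then $f$ has at most a regular singularity at infinity. After a translation and the subtraction of a constant, each branch is of one of the following types:
\begin{enumerate}
\item[(i)] $\kappa=0$ and $g\prec1$;
\item[(ii)] $\kappa=0$ and $g\sim\bar\alpha\log w$;
\item[(iii)] $\kappa=0$ and $g\sim\bar\alpha w$;
\item[(iv)] $\kappa\ne0$ and $g\prec w$;
\item[(v)] $g\sim\bar\alpha w^2$.
\end{enumerate}
Here $\alpha\ne0$ is complex. With $Z=z$, we have $\DD_1f=0$ and $d=n$ in case (ii), and $\DD_{1/2}f=0$ in case (iii). In case (v), $\DD_{1/3}f$ is a polynomial.
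\end{theorem}
\begin{proof}
Suppose first that $g\succ1$, and also that $g\succ w$ if $\kappa\ne0$. This always holds when the singularity at infinity is irregular. Take
\[
Z=z,\qquad W=-G,\qquad h=(f-E+\kappa zw)/g .
\]
Lemma \ref{asy} applies with $\mathcal P=\mathbb C[z]$. Here $\mu=0$ if $g$ contains an exponential, and $\mu=1/(\beta+1)$ if $g\sim\bar\alpha w^\beta\log^kw$. So $\DD_\mu f$ is a polynomial, equal to zero if $\kappa=0$. Since $\DD_\mu$ is Fuchsian, the irregular case is impossible.

We have $\re\beta\ge0$. Unless $k=0$ and $\beta$ is a positive integer, $\bar\beta$ is an exponent of $f$ at infinity. The equation $c_d(\bar\beta)=0$ then gives
\[
|\beta|^2+\bar\beta+1=\frac dn\,(1-\beta).
\]
Its real part forces $\beta=0$ and $d=n$. The root is simple, so $k=1$. This is case (ii).

Now let $k=0$ and let $\beta$ be a positive integer. All roots of $c_d$ are negative, so $f$ is a polynomial of degree $\beta$ plus a decaying term. By Lemma \ref{lim}, the potential $U=\re z^\beta/\beta$ has a nontrivial integral, polynomial in all variables.

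Yoshida's theorem \cite{Yos} excludes a second complex analytic integral for a homogeneous polynomial potential of degree at least $3$ if the transverse eigenvalue of its Hessian is negative at some point $\mathbf x\neq0$ with $\nabla U(\mathbf x)=\mathbf x$. At $\mathbf x=(1,0)$ this eigenvalue is $1-\beta$. Hence $\beta\le2$, which gives (iii) and (v).

In the remaining cases either $\kappa=0$ and $g=O(1)$, or $\kappa\ne0$ and $g=O(w)$. Subtracting a constant gives (i). Absorbing the linear term in $\kappa zw$ by a translation gives (iv).
\end{proof}

\section{Solution of the determining equations}
We treat the five types in turn. Euclidean motions and additive constants are used freely, and factors of $2$ are absorbed in the parameters of (\ref{pol})--(\ref{exc}).

\subsection{Decaying potentials}\label{dec}
Let $\kappa=0$ and $0\ne g\prec1$. Take $Z=Ez-F$ and $W=w$, so that $h=-g\,dz/dZ$. By Lemma \ref{asy}(a), the coefficient $A$ in (\ref{ends}) satisfies
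\begin{equation}
\label{Pi} A(z,E)\,(E-f)^n=\Pi(Ez-F,E),\qquad \deg_Z\Pi\le n .
\end{equation}
Interpolation at $n+1$ points $z$ shows that $\Pi$ is rational in $E$. Multiplying $Y$ by a polynomial in $H$, we can assume that $\Pi$ is a polynomial.

Put $E=f(z)$ in (\ref{Pi}). The curve $(Z,E)=(zf-F,f)$ then lies on an irreducible component $\Pi_0=0$ of $\Pi=0$. On it $z=dZ/dE$, so $f$ and $F$ are algebraic. Taking a trace shows that $F\in\mathbb C(z,f)$. Thus $\Pi_0=0$ is a model of the compact Riemann surface $\Sigma$ of $f$, and $f\,dz$ has no residues.

For generic $z_*$ and $E=f(z_*)$, the function $Z(z)$ has a nondegenerate critical point at $z_*$. The left side of (\ref{Pi}) vanishes there to order at least $n$. Therefore
\begin{equation}
\label{deg} \Pi_0^{\lceil n/2\rceil}\ \text{divides}\ \Pi,\qquad \deg(f:\Sigma\to\mathbb P^1)=\deg_Z\Pi_0\le2 .
\end{equation}

\medskip\noindent\emph{1. One singular point, $z=0$.}
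Here $z=u^\nu$ and $f=b_1u^{-1}+b_2u^{-2}$. For $\nu=1,2$ the absence of residues gives $f=bz^{-2}$ or $f=bz^{-1/2}$. For $\nu\ge3$ we must have $b_1b_2=0$, since (\ref{ind}) cannot hold both for $(a,a')=(-1/\nu,-2/\nu)$ and for the transposed pair.

It remains to consider $f=bz^a$ with $-1<a<0$ and $a\ne-\frac12$. Lemma \ref{asy}(b) gives $\DD_{a+1}(dz/dZ)=0$, where the operator is formed with $\Pi$. Put $\varepsilon=1/E$ and $\xi=\varepsilon Z=z-\varepsilon F$, with $F=bz^{a+1}/(a+1)$. Up to a power of $\varepsilon$ we have $\Pi=A_0(\xi)+\varepsilon A_1(\xi)+\cdots$ with $A_0\ne0$. Lagrange inversion gives
\[
\frac{dz}{d\xi}=1+\varepsilon b\,\xi^a+\varepsilon^2b^2\,\frac{2a+1}{a+1}\,\xi^{2a}+\cdots .
\]
The numbers $0,a,2a$ are distinct modulo $\mathbb Z$. So the orders $\varepsilon$ and $\varepsilon^2$ give $c_i(a)=c_i(2a)=0$ for each monomial $\xi^i$ of $A_0$. Now $c_0\neq0$ and
\[
c_i(a)=(2a+1)(n-i)(2a+2)_{i-1},\qquad c_n(2a)=na\,(3a+2)_{n-1}.
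\]
Hence $i=n$ and $a=-\frac23$. This is (\ref{exc}) with $c=0$.

The result just obtained restricts the singularities for all five types.
\begin{lemma}\label{loc}
Let $H$ have a nontrivial integral, with $\kappa$ arbitrary. Let $\rho$ be the least real part of the exponents of a branch of $f$ at a regular singular point. If $\rho<0$, then $\rho\in\{-2,-\frac23,-\frac12\}$.
\end{lemma}
\begin{proof}
Place the point at $0$. For a suitable $k$ and a suitable sequence $\lambda\to0^+$, the functions $f(\lambda z)/(\lambda^\rho|\log\lambda|^k)$ converge to a nonzero finite sum $\sum b_jz^{a_j}$ with $\re a_j=\rho$. The oscillator term tends to zero. By Lemma \ref{lim} the limit is integrable, and it belongs to the case just treated.
\end{proof}

\noindent\emph{2. At least two singular points.}
By Lemma \ref{pen}(c) with $a'=a$, all exponents at singular points are at most $-\frac12$. So every place of $\Sigma$ over the finite plane at which $f$ is not a holomorphic function of $z$ is a pole of $f$. By (\ref{deg}) there are exactly two such places, and the poles are simple.

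The exponent at such a place is $-1/e$, where $e$ is the ramification index. Thus $e\le2$, and $e=1$ would give a residue. So the map $z:\Sigma\to\mathbb P^1$ has exactly two finite ramification points, both simple. If it has degree $\nu$ and $l$ distinct poles, the Riemann--Hurwitz formula reads
\[
\nu+l=4-2\,\mathrm{genus}(\Sigma).
\]
Hence $\Sigma$ is rational and $(\nu,l)$ is $(2,2)$ or $(3,1)$.

In the first case $f=(bz+b')/\sqrt{z^2-c^2}+\mathrm{const}$. There are no residues, so $b'=0$. This is (\ref{ell}) with $\kappa=\alpha=0$.

In the second case $z=\frac13u^3-c^2u$ and $f=(b+b'u)/(u^2-c^2)$. If $b'\neq0$, dilation at infinity gives an integrable multiple of $z^{-1/3}$, which we have excluded. So we obtain (\ref{exc}).

\subsection{Potentials of logarithmic growth}
We divide the $y_j$ by a constant to make $A$ monic. By (\ref{frac}), the equation $\DD_1f=0$ integrates to
\begin{equation}
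\label{first} nAF'-A'F=P,\qquad F=\frac1nA^{1/n}\int PA^{-1-1/n}\,dz,
\end{equation}
where $P=n\alpha z^n+\cdots$ is a polynomial of degree $n$.

We first show that $\alpha$ is real. Put $\psi=f-E$ and $\Psi=F-Ez$. Equation (\ref{id}) with $k=n$ gives
\[
(-\pa_W)^ny_n=n!+\frac1g\sum_{j<n}\pa^{\,n-1-j}\big[\psi A^{(j+1)}+(n-2j)\psi'A^{(j)}\big]+o(1/g).
\]
As a differential operator in $\Psi$, the sum equals $\pa^n(nA\psi-A'\Psi)+n\cdot n!\,\psi$. Indeed, by (\ref{Dmu}) and (\ref{frac}) the two operators agree after composition with $\pa$. The value of the sum is therefore $n\cdot n!\,(\psi+\alpha)$.

On the other hand, $wg=G\,(1+\bar\alpha/g+o(1/g))$. So (\ref{ends}) gives
\[
y_n=\mathrm{const}\cdot W^n\big(1+n(\psi+\bar\alpha)/g+o(1/g)\big).
\]
Comparing the two expansions, we find $\alpha=\bar\alpha$.

If $A=z^n$, then (\ref{first}) gives $f=\alpha\log z+\sum_{j\ge2}b_jz^{-j}$ up to a constant. The sum is finite, and by Lemma \ref{loc} only $j=2$ occurs. We obtain (\ref{pol}).

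Suppose that $A$ has several distinct zeros, of orders $m_i$. A circuit around infinity adds $2\pi i\alpha A^{1/n}$ to $F$. So $(A^{1/n})'$ is a combination of branches of $f$, and its exponents are $m_i/n-1\in(-1,0)$. By Lemma \ref{pen}(c) they all equal $-\frac12$. Hence $A=(z^2-c^2)^{n/2}$ and
\[
F=\sqrt{z^2-c^2}\,\big(b+\alpha\arcosh(z/c)\big)+R(z),
\]
where $R$ is rational, with finite poles only at $\pm c$. Such a pole would give an integer exponent $a$, contradicting Lemma \ref{pen}(c) with $a'=-\frac12$. By the growth of $f$, the polynomial $R$ is at most linear. We obtain (\ref{ell}).

\subsection{Potentials of linear growth}
For $\mu=\frac12$ we have $c_i(s)=n(s+\frac12)_i$. Let $A$ have zeros $Z_i$ of orders $m_i$. By (\ref{mono}), the kernel of $\DD_{1/2}$ is spanned by the $n+1$ functions
\begin{equation}
\label{ker} (Z-Z_i)^{-1/2-j}\quad(0\le j<m_i),\qquad 1,Z,\dots,Z^{n-d}.
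\end{equation}
Together with Lemma \ref{loc} this gives
\[
f=\alpha z+\sum_{i=1}^lb_i(z-z_i)^{-1/2},\qquad b_i\ne0 .
\]

Suppose that $l\ge2$. Let $\gamma$ run twice along a simple closed curve in the $w$-plane that encloses $\bar z_1,\bar z_2$ and no other singular point. Then $G$ returns to its initial branch, and
\[
\oint_\gamma G\,dw=\oint_\gamma wG\,dw=0,\qquad C=\oint_\gamma G^2\,dw\ne0 .
\]
Indeed, the terms containing just one of the two roots change sign after one turn. Their product has a period that is a nonzero multiple of $(\bar z_1-\bar z_2)^2$.

Write (\ref{rec}) as
\[
dy_{j+1}=-\mathcal L_jy_j\,dw+\pa_zy_j\,dG,\qquad \mathcal L_j=(E-f)\pa_z-(n-2j)f' .
\]
The iterated integrals of $dw$ and $dG$ of lengths $1$ and $2$ vanish along $\gamma$. Those of length $3$ are then the coefficients of a Lie polynomial \cite{Chen}, which is determined by $\oint wG\,dw$ and $\oint G^2dw$. Hence $y_0,y_1,y_2$ are unchanged by continuation along $\gamma$, while $y_3$ changes by
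\[
-\tfrac12C\,\big(\pa^2\mathcal L_0-2\pa\mathcal L_1\pa+\mathcal L_2\pa^2\big)A=\tfrac12C\,(nAf'''+5A'f'').
\]

The changes of the $y_j$ form another terminating solution of (\ref{rec}). By the proof of Lemma \ref{asy}(a), the last expression is a polynomial in $z$. The roots $\sqrt{z-z_i}$ and $1$ are linearly independent over $\mathbb C(z)$. It follows that $2(z-z_i)A'=nA$ for every $i$, which is impossible for two distinct points.

Thus $l\le1$, and we obtain (\ref{par}) with $\kappa=0$.

\subsection{Potentials dominated by an isotropic oscillator}
Take $Z=z^2$ and $W=-\kappa w^2/4$, so that
\[
h=\frac{f-E+g}{\kappa zw},\qquad A=\sum_{i\le d}A_iZ^i .
\]
Lemma \ref{asy}(c) gives $\DD_{1/2}(f/z)\in\mathbb C[z,z^{-1}]$. So all singular points are regular. The roots of $c_d$ are half-integers, so only integer powers of $z$ occur at infinity. Hence $g=P(\log w)+O(w^{-1}\log^kw)$ for some polynomial $P$ and some $k$.

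The error in (\ref{lead}) is now $O(W^j/w)$ up to powers of $\log w$. The terms of (\ref{id}) of the form $w^{-1}\log^jw$ therefore give
\begin{equation}
\label{osc} \DD_{1/2}\frac{f-E}{z}+P(\pa_\tau)\Big[w^\tau\,\DD_{(1+\tau)/2}\frac1z\Big]_{\tau=0}=0 .
\end{equation}
Put $v_i=A_i\,(i-n-\frac12)_{n+1-i}\,Z^{i-n-3/2}$. This vanishes only if $A_i=0$. From (\ref{mono}),
\begin{equation}
\label{osc2} \DD_{(1+\tau)/2}\frac1z=nv_0+\frac\tau2\sum_{i\ge1}(n-2i)\Big(1+\frac\tau2\Big)_{i-1}v_i .
\end{equation}

If $\deg P\ge1$, the highest power of $\log w$ in (\ref{osc}) gives $A_0=0$. If $\deg P\ge2$, the next power gives $(n-2i)A_i=0$ for all $i$. Then (\ref{osc2}) vanishes identically, and $(f-E)/z$ is a combination of the functions (\ref{ker}). These contain no logarithms, which is a contradiction.

So $P=\bar\alpha\log w$ after subtracting a constant. If $\alpha\ne0$, then $A_0=0$ and
\[
\DD_{1/2}\frac{\log z}{z}=\frac n2\sum_{i\ge1}(i-1)!\,v_i .
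\]
The coefficient of $v_d$ in the expansion of (\ref{osc}) at $z=\infty$ gives $n\alpha=(2d-n)\bar\alpha$. Since $1\le d\le n$, we have $d=n$ and $\alpha$ is real.

For any $\alpha$, the function $f_1=f-\alpha\log z$ decays, and $\DD_{1/2}(f_1/z)$ is a linear combination of the $v_i$.

\medskip\noindent\emph{1. No singular point other than $0$.}
Then $f_1$ is a finite sum of terms $z^{-l}\log^kz$ with $l\ge1$. Let $m$ be the order of $A$ at $0$. An exponent $s=-(l+1)/2$ of $f_1/z$ at $Z=0$ produces a power of $Z$ lower than those in the nonzero $v_i$. So $(s+\frac12)_m=0$. Hence only even $l$ occur, and the exponent is not logarithmic. Lemma \ref{loc} gives $f_1=bz^{-2}$, and we obtain (\ref{pol}).

\medskip\noindent\emph{2. A singular point $z_1\ne0$.}
Let $m$ be the order of $A$ at $z_1^2$. The exponents at $z_1$ are roots of $(s+\frac12)_m$, and by Lemma \ref{loc} only $-\frac12$ occurs. Subtracting a multiple of the solution $(Z-z_1^2)^{-1/2}$ from $f/z$ leaves no exponent. So near $\pm z_1$ every branch has the form
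\begin{equation}
\label{f0} f=\text{holomorphic}+\mathrm{const}\cdot f_0,\qquad f_0=\frac z{\sqrt{z^2-z_1^2}} .
\end{equation}
In particular $f_0$ is a combination of branches, and (\ref{fg}) holds for $K$ and $f_0\bar f_0$.

The potential $f_0+\bar f_0$ is itself of the form (\ref{ell}). It has an integral with leading part $K_1=L_+L_-$, where $L_\pm$ are the angular momenta about $\pm z_1$. So (\ref{fg}) also holds for $K_1$ and $f_0\bar f_0$.

Consider a free complex trajectory passing close to $(z_1,\bar z_1)$. Take the Pochhammer loop around its intersections with $z=z_1$ and $w=\bar z_1$. This loop is contractible in each of the punctured $z$- and $w$-planes, so $X$ returns to its initial branch. Integration of (\ref{fg}) shows that both $K$ and $K_1$ Poisson commute with
\[
\oint f_0\bar f_0\,dt=\mathrm{const}\cdot T^{-1/2}\Big[1+\frac38L_+\Big(\frac1{z_1p}-\frac1{\bar z_1q}\Big)+O(L_+^2)\Big].
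\]
This function is not constant on the two-dimensional space of lines. Hence $K$ and $K_1$ are algebraically dependent there, and $K_1$ is constant on any pencil on which $K$ is constant. But $K_1$ is constant only on the pencils through $\pm z_1$. By Lemma \ref{pen}(a) there is no other singular point.

By (\ref{f0}), the function $(z^2-z_1^2)F'-zF$ is now entire. It is $O(z^2\log z)$, so it is a polynomial of degree at most two. Solving for $F$ and rotating $z_1$ to $c>0$, we obtain (\ref{ell}).

\subsection{Potentials dominated by an anisotropic oscillator}
If $f$ has no singular point, it is a quadratic polynomial. Assume that it has one. For $\mu=\frac13$ the roots of $c_m$ are $-\frac13-\frac m{3n}$ and some of the numbers $-\frac43,-\frac73,\dots$. By Lemma \ref{loc} a singular branch has just one exponent. It is $-\frac12$ with $m=n/2$, or $-\frac23$ with $m=n$. It is not logarithmic, and the singular part is determined by its first coefficient.

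If $0$ is the only singular point, $f$ is a finite sum of powers and logarithms. Its exponents at $0$ and $\infty$ differ by an integer and both lie in $[-\frac23,-\frac13]$, so they coincide.

If there are two singular points, then $A=(z^2-c^2)^{n/2}$ up to a factor. By (\ref{frac}), the singular part at $c$ is a multiple of
\[
\pa^{1/3}(z^2-c^2)^{-1/6}=\mathrm{const}\cdot\frac d{dz}\int_c^z(z-t)^{-1/3}(t^2-c^2)^{-1/6}\,dt .
\]
This is half the difference of two branches, and it behaves like $z^{-2/3}$ at infinity. So one of these branches has the exponent $-\frac23$ there, and we pass to it. It is again of type (v), because the other types have led to functions with no branch of quadratic growth.

In both cases, at infinity,
\begin{equation}
\label{tail} f=\text{quadratic polynomial}+bz^a+o(z^a),\qquad b\ne0,\quad a\in\{-\tfrac12,-\tfrac23\}.
\end{equation}
For $a=-\frac12$ there is no remainder.

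We now use Poincar\'e's perturbation argument in complex time (see \cite{Koz}). As $\lambda\to\infty$,
\[
\lambda^{-2}V(\lambda z,\lambda w)=U_\lambda+\delta\,\big(bz^a+\bar bw^a+o(1)\big),\qquad \delta=\lambda^{a-2}.
\]
Here $U_\lambda$ is a quadratic polynomial tending to a quadratic form $U_0$. Lemma \ref{lim} gives integrals $Y_\lambda\to Y_0$, with $Y_0$ nontrivial for $H_0=T+U_0$.

On a trajectory of $H_0$, join two simple zeros of $z(t)$ by an arc avoiding all other zeros of $zw$. Take a figure-of-eight loop around the two zeros, close to this arc. Neither $z$ nor $w$ winds around $0$ along the loop. So for large $\lambda$ the perturbed flow along it preserves $Y_\lambda$. This flow is $\mathrm{id}+\delta X_\Phi+o(\delta)$, where $X_\Phi$ is the Hamiltonian vector field of a nonzero multiple of
\begin{equation}
\label{Phi} \Phi=\int z(t)^a\,dt
\end{equation}
taken along the arc. Thus $\Phi$ commutes with $H_0$ and $Y_0$. The same holds with $w$ in place of $z$. Since $H_0$ and $Y_0$ are independent and commute, all these functions $\Phi$ commute with each other.

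Choose axes in which the equations for $H_0$ are $\ddot x=-\omega_1^2x$ and $\ddot y=-\omega_2^2y$, with $|\omega_1|\ge|\omega_2|$. The real numbers $\omega_1^2,\omega_2^2$ are distinct, so $\nu=\omega_2/\omega_1$ satisfies $-1\le\nu^2<1$. Rescale the complex time so that $\omega_1=1$.

Near the orbit $x=\rho\cos t$, $y=0$, consider the integrals (\ref{Phi}) over arcs close to $[-\frac\pi2,\frac\pi2]$ and $[\frac\pi2,\frac{3\pi}2]$. For $y\equiv0$ they depend on $\rho$ only. Their terms linear in $y$ are nonzero multiples of $Cy(0)$ and $Cy(\pi)$, where, by analytic continuation in $a$,
\[
C=\int_{-\pi/2}^{\pi/2}\cos^{a-1}t\,\cos\nu t\,dt=\frac{2^{1-a}\pi\,\Gamma(a)}{\Gamma\big(\frac{a+1+\nu}2\big)\Gamma\big(\frac{a+1-\nu}2\big)} .
\]
Their bracket on the orbit is a nonzero multiple of $C^2\sin(\pi\nu)/\nu$. Hence $C=0$, that is, $|\nu|=a+1$.

The frequency ratio is therefore $M=2$ for $a=-\frac12$ and $M=3$ for $a=-\frac23$. After another rescaling of time,
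\[
x=\xi e^{iMt}+\xi'e^{-iMt},\qquad y=\eta e^{it}+\eta'e^{-it}.
\]
Put $I=\xi\xi'$, $J=\eta\eta'$ and $R=\xi\eta'^M+\xi'\eta^M$. The energy is a multiple of $M^2I+J$. It commutes with $R$, whereas $\{I,R\}\ne0$.

\medskip\noindent\emph{1. $M=3$.}
With $s=e^{2it}$, the form $z^{-2/3}dt$ is a multiple of
\[
(\xi s^3+i\eta s^2+i\eta's+\xi')^{-2/3}\,ds .
\]
Sending the three roots to $0,1,\infty$ shows that (\ref{Phi}) is a nonzero multiple of the discriminant to the power $-\frac16$. The discriminants for $z$ and $w$ are
\[
J^2-18IJ-27I^2\pm4iR .
\]
They do not commute, since $J^2-18IJ-27I^2$ is not a function of $9I+J$. So this case does not occur.

\medskip\noindent\emph{2. $M=2$.}
Let $z_0$ be the centre of the quadratic part of $V$, so that $U_\lambda$ has centre $\zeta=z_0/\lambda$. We compute the functions $\Phi$ on trajectories of $T+U_\lambda$. As (\ref{tail}) has no remainder, the error in the flow is then $O(\delta^2)$. So the brackets of each $\Phi$ with $Y_\lambda$ and with the full Hamiltonian are $O(\delta)$. Near a generic point, the brackets of the functions $\Phi$ with each other are therefore $O(\delta)$ too.

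With $s=e^{it}$, the form $z^{-1/2}dt$ is a multiple of
\[
(\xi s^4+i\eta s^3+\zeta s^2+i\eta's+\xi')^{-1/2}\,ds .
\]
Up to constant factors, our two integrals are basic periods of this elliptic differential. The invariants of the quartic are holomorphic functions of them. The cubic invariant is
\[
\zeta\,(72I-9J)+27R-2\zeta^3 ,
\]
and for $w$ we get the same expression with $\bar\zeta$. The bracket of the two is a nonzero multiple of $\lambda^{-1}(\im z_0)\{I,R\}$. It must be $O(\lambda^{-5/2})$, so $z_0$ is real. We obtain (\ref{par}).

\subsection{The fourth order integral}\label{four}
Let $f=b/(u^2-c^2)$, with $z=\frac13u^3-c^2u$ and $w=\frac13v^3-c^2v$. The momenta conjugate to $u,v$ are $p_u=(u^2-c^2)p$ and $p_v=(v^2-c^2)q$. Put $B=b+c^2E$ and $\bar B=\bar b+c^2E$. Then
\[
(u^2-c^2)(v^2-c^2)(H-E)=p_up_v-Eu^2v^2+\bar Bu^2+Bv^2+\mathrm{const}.
\]
The right side is a Garnier Hamiltonian. Differentiation shows that it commutes with
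\begin{equation}
\label{Y4} Y=E(up_u-vp_v)^2-4Bp_u^2-4\bar Bp_v^2+4Euv(\bar Bu^2+Bv^2)-16B\bar B\,uv .
\end{equation}
On $H=E$ the two flows differ only by a change of time. Substituting $E=H$ in (\ref{Y4}), also inside $B$ and $\bar B$, therefore gives a real integral of $H$ of order four. It is nontrivial, since its coefficient in (\ref{ends}) is
\begin{equation}
\label{A4} A=\big(E(u^2-4c^2)-4b\big)(u^2-c^2)^2 .
\end{equation}

Suppose that there were a nontrivial integral of order at most three. Here $\deg_Z\Pi_0=2$, so (\ref{deg}) forces $n=2$, and $\Pi/\Pi_0$ depends on $E$ only. The integral is then even, hence quadratic, and its coefficient $A$ does not depend on $E$. But that coefficient must also equal (\ref{A4}) times a function of $E$. This is impossible for $b\ne0$.

\section{Summary and Conclusion}
Polynomial potentials of degree at most two separate in Cartesian coordinates. The quadratic integrals of (\ref{pol})--(\ref{par}) are given in \cite{DN}. Combining these facts with Theorem \ref{T1} and Section 4, we arrive at the classification.

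\begin{theorem}
Let $V$ be a real potential with constant Laplacian on a connected open subset of $E_2$. The Hamiltonian (\ref{H}) has a nontrivial integral polynomial in the momenta if and only if, locally and up to a Euclidean motion and an additive constant, $V$ is one of the following:
\begin{enumerate}
\item a polynomial of degree at most two;
\item a branch of one of the separable potentials (\ref{pol}), (\ref{ell}), (\ref{par});
\item a branch of the harmonic potential (\ref{exc}).
\end{enumerate}
In the first two cases there is a nontrivial integral of order two. In the third case the lowest order is four.
\end{theorem}

\begin{theorem}
Let $U$ be harmonic. If
\[
H=\tfrac12(p_1^2+p_2^2)+\tfrac12(x^2+y^2)+U(x,y)
\]
has a nontrivial polynomial integral of any order, then it has one of order two. Either the motion is linear, or the potential belongs to one of the three families of Danilov and Nagaitsev.
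\end{theorem}

Within the scheme of \cite{DN}, a search for new magnets with cubic, quartic or higher polynomial invariants therefore cannot succeed. For instance, a finite combination of multipoles that includes a sextupole or a higher term has no such invariant, whatever the constant linear focusing. The same is true of the field of any finite set of two or more line currents. The potentials (\ref{exc}) show that the focusing term in Theorem 3 cannot be omitted.

Our results concern classical autonomous Hamiltonians. They do not cover lattices whose dependence on the longitudinal coordinate cannot be removed by the transformation of \cite{DN}, or integrals that are not polynomial in the momenta. These cases and the quantum problem remain to be studied.

\begin{thebibliography}{99}
\bibitem{DN} V. Danilov and S. Nagaitsev, Nonlinear accelerator lattices with one and two analytic invariants, \emph{Phys. Rev. ST Accel. Beams} \textbf{13} (2010) 084002.
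\bibitem{Mit} C. Mitchell, Complex representation of potentials and fields for the nonlinear magnetic insert of the Integrable Optics Test Accelerator, arXiv:1908.00036.
\bibitem{IOTA} J. Wieland, A. Valishev, A. Romanov, N. Kuklev, G. Stancari, S. Nagaitsev and S. Szustkowski, Experimental demonstration of a two-dimensional nonlinear integrable system in a particle accelerator, arXiv:2607.21863.
\bibitem{Dar} G. Darboux, Sur un probl\`eme de m\'ecanique, \emph{Arch. N\'eerlandaises Sci.} \textbf{6} (1901) 371.
\bibitem{Dra} J. Drach, Sur l'int\'egration logique des \'equations de la dynamique \`a deux variables, \emph{C. R. Acad. Sci. Paris} \textbf{200} (1935) 22.
\bibitem{Hie} J. Hietarinta, Direct methods for the search of the second invariant, \emph{Phys. Rep.} \textbf{147} (1987) 87.
\bibitem{PW} S. Post and P. Winternitz, General $N$th order integrals of motion in the Euclidean plane, \emph{J. Phys. A} \textbf{48} (2015) 405201.
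\bibitem{TW} F. Tremblay and P. Winternitz, Third order superintegrable systems separating in polar coordinates, \emph{J. Phys. A} \textbf{43} (2010) 175206.
\bibitem{KPRS} M. Karlovini, G. Pucacco, K. Rosquist and L. Samuelsson, A unified treatment of quartic invariants at fixed and arbitrary energy, \emph{J. Math. Phys.} \textbf{43} (2002) 4041.
\bibitem{Yeh} H. M. Yehia, A new 2D integrable system with a quartic second invariant, arXiv:1208.4829.
\bibitem{Yos} H. Yoshida, A criterion for the non-existence of an additional integral in Hamiltonian systems with a homogeneous potential, \emph{Physica D} \textbf{29} (1987) 128.
\bibitem{Gar} R. Garnier, Sur une classe de syst\`emes diff\'erentiels ab\'eliens d\'eduits de la th\'eorie des \'equations lin\'eaires, \emph{Rend. Circ. Mat. Palermo} \textbf{43} (1919) 155.
\bibitem{HGDR} J. Hietarinta, B. Grammaticos, B. Dorizzi and A. Ramani, Coupling-constant metamorphosis and duality between integrable Hamiltonian systems, \emph{Phys. Rev. Lett.} \textbf{53} (1984) 1707.
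\bibitem{PR} G. Pucacco and K. Rosquist, Energy dependent integrability, \emph{J. Geom. Phys.} \textbf{115} (2017) 16.
\bibitem{Kol} V. N. Kolokoltsov, Geodesic flows on two-dimensional manifolds with an additional first integral that is polynomial in the velocities, \emph{Math. USSR Izv.} \textbf{21} (1983) 291.
\bibitem{PS} M. van der Put and M. F. Singer, \emph{Galois Theory of Linear Differential Equations}, Springer, 2003.
\bibitem{Chen} K.-T. Chen, Integration of paths, geometric invariants and a generalized Baker--Hausdorff formula, \emph{Ann. of Math.} \textbf{65} (1957) 163.
\bibitem{Koz} V. V. Kozlov, \emph{Symmetries, Topology and Resonances in Hamiltonian Mechanics}, Springer, 1996.
\end{thebibliography}

\end{document}
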